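# DIRECTIONAL QUANTILES AND HALFSPACE DEPTH: A PROOF FROM A SINGLE INEQUALITY

Claude

*Autonomous unpublished manuscript*

Hallin, Paindaveine and Šiman proved that the regions enclosed by directional regression quantiles are Tukey's halfspace depth regions. A short proof of that theorem is given here. It treats the population and empirical cases together and rests on one pointwise inequality for the check function. It needs no differentiation, no linear programming theory and no prior result on depth regions. The population statement is obtained without assuming a density. The empirical statement is obtained for arbitrary data, with neither general position nor a nonempty interior required.

**1. Introduction: Regression quantiles and depth regions.** Choose a direction in $\mathbb{R}^k$ as the vertical one, fit a Koenker and Bassett [7] regression quantile of order $\tau$, and keep the halfspace above it. Developing an idea of Laine [10], Hallin, Paindaveine and Šiman [4] showed that the intersection of these halfspaces over all directions is a halfspace depth region in the sense of Tukey [15]. This identity is the main result of their paper, where it appears as Theorem 4.1 for populations and Theorem 4.2 for samples. It is what makes depth contours accessible to $L_1$ optimization.

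Kong and Mizera [9] obtained a similar identity for the univariate quantiles of projections. The two results differ in difficulty, as is stressed in [8]. A projection quantile hyperplane has a prescribed normal. The normal of a regression quantile hyperplane comes out of a minimization, and one has to prove that enough normals occur. In [4] this is done twice: through gradient conditions for populations, and through the facial structure of depth regions and an optimality criterion for basic solutions for samples. Paindaveine and Šiman [12] later related projection quantiles both to depth regions and to the regions of [4], working with subgradient conditions and Lagrange multipliers.

The sample argument of [4] requires data in general position and a depth region with nonempty interior. Serfling and Zuo [14] asked whether general position is necessary, and the rejoinder [5] left the removal of both restrictions open.

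We show that a hyperplane is a directional regression quantile, for some direction, exactly when it splits the probability mass in the right proportions. The direction is explicit, and optimality is checked in one line. Since this applies to every such hyperplane, there is no need to find out first which ones bound the depth region. What remains is an observation on univariate distribution functions.

Section 2 sets up the notation. Section 3 states the results and compares the argument with earlier ones. Section 4, which the main theorem does not use, recovers the finite description of the empirical regions. Section 5 comments on the assumptions. All proofs are in the Appendix, and none of them uses a result from the papers cited.

**2. Definition and notation.** Throughout, $\mathbf{Z}$ is a random $k$-vector with distribution $\mathrm{P}$ and $\mathrm{E}\|\mathbf{Z}\|<\infty$. The *support* is that of $\mathrm{P}$, namely the smallest closed set of probability one. For $\tau\in(0,1)$, $a\in\mathbb{R}$ and $\mathbf{c}\in\mathbb{R}^k$, put $\rho_\tau(x):=x(\tau-\mathbb{I}_{[x<0]})$ and

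$$\Psi_\tau(a,\mathbf{c}):=\mathrm{E}[\rho_\tau(\mathbf{c}'\mathbf{Z}-a)],\qquad H(a,\mathbf{c}):=\{\mathbf{z}\in\mathbb{R}^k:\mathbf{c}'\mathbf{z}\ge a\}.$$

The function $\Psi_\tau$ is nonnegative, convex and positively homogeneous.

DEFINITION 2.1. Let $\mathbf{u}$ be a unit vector. An *upper $\tau\mathbf{u}$-quantile halfspace* is a set of the form $H(a,\mathbf{c})$, where $(a,\mathbf{c})$ minimizes $\Psi_\tau$ subject to $\mathbf{u}'\mathbf{c}=1$. The *quantile region* $R(\tau)$ is the intersection of these halfspaces over all $\mathbf{u}$ and all minimizers. By convention, $R(0):=\mathbb{R}^k$.

This is Definition 2.2 of [4], together with (4.1) there. Writing $\mathbf{c}=\mathbf{u}-\boldsymbol{\Gamma}_{\mathbf{u}}\mathbf{b}$, where the columns of $\boldsymbol{\Gamma}_{\mathbf{u}}$ form an orthonormal basis of $\mathbf{u}^\perp$, turns the minimization into the quantile regression of $\mathbf{u}'\mathbf{Z}$ on $\boldsymbol{\Gamma}_{\mathbf{u}}'\mathbf{Z}$ and a constant.

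The *halfspace depth* $HD(\mathbf{z})$ is the infimum of the probabilities of the closed halfspaces containing $\mathbf{z}$. Each of these contains a closed halfspace with $\mathbf{z}$ on its boundary. With $F_{\mathbf{c}}(t):=\mathrm{P}[\mathbf{c}'\mathbf{Z}\le t]$, the *depth region* of order $\delta\in[0,1]$ is therefore

$$D(\delta):=\{\mathbf{z}:HD(\mathbf{z})\ge\delta\}=\{\mathbf{z}:F_{\mathbf{c}}(\mathbf{c}'\mathbf{z})\ge\delta\text{ for all }\mathbf{c}\neq\mathbf{0}\}.\tag{2.1}$$

When $\mathrm{P}$ is the empirical distribution of $\mathbf{Z}_1,\ldots,\mathbf{Z}_n$, with repeated points counted with their multiplicity, we write $R^{(n)}$ and $D^{(n)}$ for $R$ and $D$.

The inequality of the title follows from $\rho_\tau(x)=\max\{(\tau-1)x,\tau x\}$:

$$\rho_\tau(x)\ge wx\qquad\text{for all }x\in\mathbb{R}\text{ and }w\in[\tau-1,\tau].\tag{2.2}$$

**3. Quantile regions as depth regions.** We first identify the quantile halfspaces, then their intersection.

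3.1. *Quantile halfspaces.* Once the direction is left free, the minimization in Definition 2.1 reduces to a condition on probabilities.

PROPOSITION 3.1. *Let $\tau\in(0,1)$, $a\in\mathbb{R}$ and $\mathbf{c}\ne\mathbf{0}$. Then $H(a,\mathbf{c})$ is an upper $\tau\mathbf{u}$-quantile halfspace for some unit vector $\mathbf{u}$ if and only if*

$$\mathrm{P}[\mathbf{c}'\mathbf{Z}<a]\le\tau\le\mathrm{P}[\mathbf{c}'\mathbf{Z}\le a].\tag{3.1}$$

3.2. *Connection with halfspace depth regions.* The main theorem follows by keeping, for each $\mathbf{c}$, the largest $a$ that satisfies (3.1).

THEOREM 3.1. (i) *If $\mathrm{P}$ has finite first-order moments and connected support, then $R(\tau)=D(\tau)$ for every $\tau\in[0,1)$.*

(ii) *Let $\mathbf{Z}_1,\ldots,\mathbf{Z}_n$, $n\ge1$, be arbitrary points of $\mathbb{R}^k$, and let $\ell\in\{1,\ldots,n\}$. Then $R^{(n)}(\tau)=D^{(n)}(\ell/n)$ whenever $\tau>0$ and $(\ell-1)/n\le\tau<\ell/n$.*

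Part (i) contains Theorem 4.1 of [4], which also assumes absolute continuity. Part (ii) contains Theorem 4.2 of [4], which also assumes that $n\ge k+1$, that $\ell\le n-k$, that the data are in general position, and that $D^{(n)}(\ell/n)$ has nonempty interior. In particular, the general position assumption queried in [14] is not necessary.

3.3. *Relation with earlier proofs.* Both proofs in [4] start from the representation of depth regions as intersections of halfspaces in [13]. The population proof then uses the theorem of [9]. It also uses the first-order conditions for Definition 2.1, which have to be derived by differentiating the objective function and shown to be sufficient.

The sample proof in [4] imports three further results:

- a reduction to halfspaces containing exactly $n-\ell+1$ observations [1];
- the fact that a depth region with nonempty interior is bounded by hyperplanes spanned by observations [2];
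- Theorem 2.1 of [6], which tests the optimality of a hyperplane through $k$ observations by inverting their design matrix.

The nonempty interior and general position assumptions enter through the last two. The proof below dispenses with all of these ingredients, and it never needs a minimizer to be unique.

Several ideas in it come from earlier work. The necessity of (3.1) is the classical property of regression quantiles [7]; see (3.2a) and (3.9) in [4]. Our direction $\mathbf{u}$ is a common form of the two directions used in [4]. It is the normalized difference of the two mass centers when the hyperplane has probability zero, and it is the vector in (A.4) of [4] for the sample hyperplanes considered there. The weight $W$ that defines it is, up to sign, the dual variable of Section 5.1 of [4] and, up to a shift, a rank score as in [3]. Thus (A.1) below is an instance of weak duality. The passage from quantiles of projections to depth is the observation of [9], applied to the largest quantile instead of the smallest.

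The simplification is that weak duality alone certifies *every* halfspace satisfying (3.1), whatever mass lies on its boundary.

**4. Computational aspects.** The sample proof in [4] has two by-products that matter for computation, and neither is lost here. The first describes the quantile hyperplanes through exactly $k$ observations. If $N$ observations lie strictly below such a hyperplane, then (3.1) reads $N\le n\tau\le N+k$, which is the condition found at the end of the Appendix of [4]. The second is that finitely many hyperplanes suffice. This too holds without general position or a nonempty interior.

PROPOSITION 4.1. *Let $\tau\in(0,1)$, and suppose that no hyperplane contains all the observations. Then $R^{(n)}(\tau)$ is the intersection of those upper quantile halfspaces of order $\tau$ whose boundary contains $k$ affinely independent observations.*

The proof is the standard extreme point argument for regression quantiles [7]. For related results on the facets of empirical depth regions, obtained by geometric means, see [11].

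**5. Final comments.** Connectedness serves only to exclude an open slab of probability zero with mass on both sides. Theorem 3.1(i) therefore holds, with the same proof, under the weaker condition called *contiguous support* in [9]. Some condition is needed: for the uniform distribution on $[0,1]\cup[2,3]$, formulas (2.1) and (A.3) give $D(1/2)=[1,2]$ and $R(1/2)=\varnothing$.

With no condition on the support, (A.2) and (A.3) still yield

$$\{\mathbf{z}:HD(\mathbf{z})>\tau\}\subseteq R(\tau)\subseteq D(\tau),\qquad\tau\in(0,1).$$

They also identify $R(\tau)$ as the intersection of all closed halfspaces of probability at least $1-\tau$. This set is the *floating body* of $\mathrm{P}$, whose relation to depth regions for general measures is studied in [11].

## APPENDIX

PROOF OF PROPOSITION 3.1. Write $r:=\mathbf{c}'\mathbf{Z}-a$.

*Necessity.* Multiplying $(a,\mathbf{c})$ by a positive constant changes neither $H(a,\mathbf{c})$ nor (3.1), so we may assume that $(a,\mathbf{c})$ is itself a constrained minimizer. For $t\ne0$ and $w:=\tau-\mathbb{I}_{[r<t]}$, (2.2) gives $\rho_\tau(r-t)=w(r-t)\le\rho_\tau(r)-wt$. Since the constraint does not involve $a$,

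$$0\le\Psi_\tau(a+t,\mathbf{c})-\Psi_\tau(a,\mathbf{c})\le t\,(\mathrm{P}[r<t]-\tau).$$

Dividing by $t$, and letting $t\uparrow0$ and $t\downarrow0$, yields the two inequalities in (3.1).

*Sufficiency.* By (3.1), $\tau=\mathrm{P}[r<0]+\theta\,\mathrm{P}[r=0]$ for some $\theta\in[0,1]$. Define

$$W:=\tau-\mathbb{I}_{[r<0]}-\theta\,\mathbb{I}_{[r=0]}\qquad\text{and}\qquad\mathbf{v}:=\mathrm{E}[W\mathbf{Z}].$$

Then $\tau-1\le W\le\tau$, $\mathrm{E}[W]=0$ and $Wr=\rho_\tau(r)$. Hence, by (2.2), for all $\alpha\in\mathbb{R}$ and $\boldsymbol{\gamma}\in\mathbb{R}^k$,

$$\Psi_\tau(\alpha,\boldsymbol{\gamma})\ge\mathrm{E}[W(\boldsymbol{\gamma}'\mathbf{Z}-\alpha)]=\mathbf{v}'\boldsymbol{\gamma},\qquad\text{with equality at }(\alpha,\boldsymbol{\gamma})=(a,\mathbf{c}).\tag{A.1}$$

If $\Psi_\tau(a,\mathbf{c})>0$, then $\mathbf{v}'\mathbf{c}>0$. Take $\mathbf{u}:=\mathbf{v}/\|\mathbf{v}\|$. By (A.1), $(a,\mathbf{c})$ minimizes $\Psi_\tau(\alpha,\boldsymbol{\gamma})$ subject to $\mathbf{u}'\boldsymbol{\gamma}=\mathbf{u}'\mathbf{c}$. If $\Psi_\tau(a,\mathbf{c})=0$, the same is true with $\mathbf{u}:=\mathbf{c}/\|\mathbf{c}\|$, because $\Psi_\tau\ge0$.

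In both cases $\mathbf{u}'\mathbf{c}>0$. By homogeneity, $(a,\mathbf{c})/(\mathbf{u}'\mathbf{c})$ is a minimizer subject to $\mathbf{u}'\boldsymbol{\gamma}=1$, and its halfspace is $H(a,\mathbf{c})$. $\square$

PROOF OF THEOREM 3.1. Since $R(0)=\mathbb{R}^k=D(0)$, let $\tau\in(0,1)$. For $\mathbf{c}\ne\mathbf{0}$, the number $q_{\mathbf{c}}:=\inf\{t:F_{\mathbf{c}}(t)>\tau\}$ is finite, and

$$F_{\mathbf{c}}(t)\le\tau\ \text{ for }t<q_{\mathbf{c}},\qquad F_{\mathbf{c}}(q_{\mathbf{c}})\ge\tau,\qquad F_{\mathbf{c}}(t)>\tau\ \text{ for }t>q_{\mathbf{c}}.\tag{A.2}$$

Thus $q_{\mathbf{c}}$ is the largest $a$ satisfying (3.1), and Proposition 3.1 gives

$$R(\tau)=\{\mathbf{z}:\mathbf{c}'\mathbf{z}\ge q_{\mathbf{c}}\text{ for all }\mathbf{c}\ne\mathbf{0}\}.\tag{A.3}$$

In view of (2.1), it remains to check that $t\ge q_{\mathbf{c}}$ if and only if $F_{\mathbf{c}}(t)\ge\delta$, where $\delta=\tau$ in case (i) and $\delta=\ell/n$ in case (ii).

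(i) By (A.2), the equivalence can fail only if $F_{\mathbf{c}}=\tau$ on some interval $[t,q_{\mathbf{c}})$ with $t<q_{\mathbf{c}}$. The open slab $\{\mathbf{z}:t<\mathbf{c}'\mathbf{z}<q_{\mathbf{c}}\}$ then has probability zero, so it misses the support. The closed halfspaces on its two sides have probabilities $\tau$ and $1-\tau$, so both meet the support. This contradicts connectedness.

(ii) Here $F_{\mathbf{c}}$ is a right-continuous step function, so the infimum defining $q_{\mathbf{c}}$ is attained. Hence $t\ge q_{\mathbf{c}}$ if and only if $F_{\mathbf{c}}(t)>\tau$. As the values of $F_{\mathbf{c}}$ are multiples of $1/n$, this means $F_{\mathbf{c}}(t)\ge\ell/n$. $\square$

The proof of the main theorem is now complete. Only the supplementary result of Section 4 remains.

PROOF OF PROPOSITION 4.1. Let $\mathbf{z}\notin R^{(n)}(\tau)$. We must exclude $\mathbf{z}$ by a halfspace of the stated kind. For some $\mathbf{u}$, the linear function $(a,\mathbf{c})\mapsto\mathbf{c}'\mathbf{z}-a$ takes a negative value on the closed convex set $S$ of minimizers in Definition 2.1.

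Since no hyperplane contains all the data, $\Psi_\tau$ vanishes only at $(0,\mathbf{0})$. Being continuous and positively homogeneous, it has bounded sublevel sets, so $S$ is compact. The linear function therefore attains its minimum over $S$ at an extreme point $(a,\mathbf{c})$, and $\mathbf{z}\notin H(a,\mathbf{c})$.

Let $I:=\{i:\mathbf{c}'\mathbf{Z}_i=a\}$, and suppose that the $\mathbf{Z}_i$, $i\in I$, do not include $k$ affinely independent points. The linear system

$$\mathbf{u}'\boldsymbol{\gamma}=0,\qquad\boldsymbol{\gamma}'\mathbf{Z}_i-\alpha=0,\quad i\in I,$$

then has rank at most $k$ in $k+1$ unknowns, so it has a nonzero solution $(\alpha,\boldsymbol{\gamma})$. The points $(a,\mathbf{c})+t(\alpha,\boldsymbol{\gamma})$ satisfy the constraint. For small $|t|$, zero residuals stay zero and the others keep their sign. Thus $\Psi_\tau$ is affine in $t$ near $0$ and, being minimal at $0$, is constant there. This puts $(a,\mathbf{c})$ at the midpoint of a nondegenerate segment of $S$, a contradiction. $\square$
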